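\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\widehat}
\newcommand{\pen}{\mathrm{pen}}

\title{Minimax estimation of the volatility function\\ of a self-exciting jump-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the volatility function of a scalar diffusion whose jumps are triggered by a Hawkes process, from $n$ observations with step $\Delta_n\to0$ over a long horizon. Amorino, Dion-Blanc, Gloter and Lemler proved an oracle inequality with remainder $\Delta_n^{4\beta-1}$, $\beta<1/2$, for models of dimension at most $n\Delta_n/\log^2n$. First, we build an adaptive estimator with remainder $\Delta_n^2$, with no restriction on the dimension and no regularity of the jump function. Then, for a volatility of H\"older regularity $s>2$, we prove that the classical rate $\varepsilon_n=n^{-s/(2s+1)}$ can be reached if and only if $\Delta_n=O(\varepsilon_n)$, even when the jump functions are uniformly Lipschitz.

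Finally, for bounded jump functions and any polynomially small step, we show that the minimax quadratic risk has the exact order $\varepsilon_n^2+\Delta_n^2/\log^2(e+\Delta_n/\varepsilon_n)$, and we attain it without knowing $s$.

\medskip\noindent Jump diffusion, Hawkes process, Volatility, Model selection, Minimax rate\\
AMS: 62G05, 62M05, 62C20, 60G55
\end{abstract}

\section{Introduction}

This paper concerns the process
\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+a(X_{t^-})\sum_{j=1}^M dN^{(j)}_t
\end{equation}
of Dion, Lemler and L\"ocherbach \cite{DLL}, in which $N$ is a Hawkes process and $W$ an independent Brownian motion. We see $X$ at $n+1$ times, at most $\Delta_n$ apart. The jump times are hidden and all the coefficients are unknown. We ask how well $\sigma^2$ can be estimated on a compact interval.

\subsection{Motivation and state of the art}

Equation \eqref{eq:model} describes a continuous signal hit by shocks that arrive in clusters, such as a membrane potential or an asset price. Its drift is estimated in \cite{DL} and its invariant density in \cite{ADGL2}.

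Without jumps, the minimax rate for a volatility of regularity $s$ observed at high frequency is $\varepsilon_n=n^{-s/(2s+1)}$, see Hoffmann \cite{Hof}. Comte, Genon-Catalot and Rozenholc \cite{CGCR} give an oracle inequality with remainder $\Delta_n^2$, and Chorowski \cite{Cho} treats high and low frequencies together. With jumps, the usual method is to discard the large increments \cite{MR}. In this way Schmisser \cite{Sch} obtains, for compound Poisson jumps, an oracle inequality with remainder $\Delta_n\log^4n$.

The closest result is Theorem 3.5 of Amorino, Dion-Blanc, Gloter and Lemler \cite{ADGL}. For model \eqref{eq:model} in its stationary regime, it bounds the empirical risk of a truncated least squares estimator by a multiple of
\begin{equation}\label{eq:old}
\inf_m\Big\{\inf_{t\in\mathcal S_m}\|t-\sigma^2\|^2+\frac{D_m}n\Big\}+\Delta_n^{4\beta-1},\qquad \tfrac14<\beta<\tfrac12 .
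\end{equation}
The spaces $\mathcal S_m$ must have dimension $D_m\lesssim n\Delta_n/\log^2n$, and less for trigonometric spaces. As those authors observe, a negligible remainder and an admissible optimal dimension are incompatible. Thus \eqref{eq:old} never gives the risk $\varepsilon_n^2$. We know of no later improvement of \eqref{eq:old}, and of no lower bound that measures the cost of the jumps in this problem.

\subsection{Main contribution}

Theorem \ref{th:oracle} replaces $\Delta_n^{4\beta-1}$ by $\Delta_n^2$, the remainder known for continuous diffusions. It bounds the $L^2$ risk and needs no bound on the dimensions, no stationarity and no regularity of $a$. It gives the risk $\varepsilon_n^2$ as soon as $\Delta_n=O(\varepsilon_n)$.

Theorem \ref{th:lower} shows that, for $s>2$, no estimator can do without this condition, even if the constants in the assumptions of \cite{ADGL} on the coefficients are fixed. When only $\sup|a|$ is controlled, we also find the minimax risk beyond this threshold: for $\Delta_n\le n^{-\gamma}$, with any $\gamma>0$, it has the order
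\[
\varepsilon_n^2+\frac{\Delta_n^2}{\log^2(e+\Delta_n/\varepsilon_n)} .
\]
A second estimator, studied in Theorem \ref{th:log}, attains it adaptively.

Several tools are borrowed. Keeping the first visits to each cell of a grid is an idea of Hoffmann \cite{Hof}, and transforming bin averages before smoothing follows \cite{BCZ}. Volatility is estimated through characteristic functions in \cite{JR,JT,Bull}. We use the selection argument of Birg\'e and Massart \cite{BM}, Richardson extrapolation, and a variant of Lepski's method \cite{Lep}. Hiding Gaussian variance in a jump measure is the idea behind the lower bounds of Jacod and Rei\ss{} \cite{JR} and of \cite{BT} for L\'evy processes, and we match moments by duality as in \cite{LNS}.

Two points are specific to the present problem. A jump of \eqref{eq:model} may depend on the current position in an arbitrarily irregular way, which can spoil a characteristic function at high frequency. We cure this by regressing on an earlier position. Moreover, jump sizes are not random, so in the lower bounds a jump law has to be imitated by the oscillations of $a$.

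\subsection{Plan of the paper}

Section \ref{sec:frame} sets out the assumptions. Section \ref{sec:est} defines the estimators and bounds their risks. Section \ref{sec:low} contains the lower bounds and the minimax rates, and Section \ref{sec:disc} lists what remains open. The main proofs are in Section \ref{sec:proofs}, and the lemmas are proved in the Appendix.

\section{Framework and Assumptions}\label{sec:frame}

\subsection{The Hawkes process}

The component $N^{(i)}$ has intensity $\lambda^{(i)}_{t^-}$, where $\lambda_0^{(i)}\ge0$ and
\[
d\lambda^{(i)}_t=-\alpha(\lambda^{(i)}_t-\zeta_i)\,dt+\sum_{j=1}^Mc_{ij}\,dN^{(j)}_t .
\]
The filtration $(\F_t)$ is generated by $X_0,\lambda_0,W,N$, and $W$ is independent of $(X_0,\lambda_0,N)$. We fix $M$, a constant $R\ge2$ and a locally bounded function $\Gamma\ge R$ on $\R$.

\begin{ass}[Kernels and initial condition]\label{A1}
We have $\alpha,\zeta_i\in(0,R]$ and $c_{ij}\ge0$. Some $w\in[1,R]^M$ satisfies $\sum_iw_ic_{ij}\le(\alpha-1/R)w_j$ for all $j$. Moreover $\E[|X_0|+|\lambda_0|^8]\le R$.
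\end{ass}

If $(c_{ij}/\alpha)$ has spectral radius less than one, the column sums of $(\mathrm{Id}-c/\alpha)^{-1}$ provide such a $w$ for $R$ large.

\subsection{Model assumptions}

\begin{ass}[Coefficients]\label{A2}
The functions $b$ and $\sigma$ are $R$-Lipschitz, $|b(0)|\le R$ and $xb(x)\le R-x^2/R$. The function $\sigma$ is positive and of class $C^2$, with $\sigma^2\le R$ and $1/\sigma+|\sigma''|\le\Gamma$. The function $a$ is Borel and $|a|\le R$.
\end{ass}

Equation \eqref{eq:model} is then solved from one jump to the next. We observe $X$ at $0=t_0<\dots<t_n=T$ and write $\Delta=\Delta_n$.

\begin{ass}[Sampling]\label{A3}
The steps $t_{i+1}-t_i$ lie in $[\Delta/R,\Delta]$, with $\Delta\to0$ and $\log n=o(n\Delta)$.
\end{ass}

These conditions cover the setting of \cite{ADGL} (with $d>0$ in their drift condition, as their Lyapunov argument requires). We estimate $v=\sigma^2$ on a compact interval, which after an affine change is $A=[0,1]$. The norm of $L^2(A)$ is $\|\cdot\|$. The letters $c,C$ denote positive constants that depend only on $M,R,\Gamma$ and on the smoothness parameters in force. All statements hold for $n$ large enough, uniformly over the models considered.

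\subsection{Moments and number of visits}

Let $U_t=1+w\cdot\lambda_t$. Given an integer $p\le4\log n$ with $p\Delta\le1/4$, we cut the sample into blocks of $p$ steps, starting at the times $\tau_k=t_{kp}$, $0\le k<\lfloor n/p\rfloor$. We also cut $A$ into $J=\lceil\sqrt n\rceil$ bins $I_j$ of equal length, with centres $x_j$.

\begin{lemma}\label{l:mom}
Under Assumptions \ref{A1} and \ref{A3},
\[
\sup_t\E U_t^8\le C,\qquad \E\Big(\frac pn\sum_kU_{\tau_k}^2-C\Big)_+\le CT^{-1/2}.
\]
Given $\F_t$, the first jump after $t$ falls in a given interval of length $u$ with probability at most $CU_tu$, and $(t,t+u]$ contains two jumps or more with probability at most $CU_t^2u^2$.
\end{lemma}

\begin{lemma}\label{l:visits}
Under Assumptions \ref{A1}--\ref{A3}, with probability at least $1-1/n$, every bin contains at least $c\sqrt n/p$ of the points $X_{\tau_k}$.
\end{lemma}

The number of bins may be far larger than $T$. This is what removes the constraint on the dimension.

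\section{Estimation procedure of the volatility function}\label{sec:est}

\subsection{Non-adaptive estimator}

The construction depends on a level $\ell\ge0$, which sets the frequency of an empirical characteristic function. Put $L=2^\ell$ and $F(x)=e^{-Lv(x)/2}$. At level $0$, take $p=1$ and
\[
Y_k=\cos\Big(\frac{X_{t_{k+1}}-X_{t_k}}{\sqrt{t_{k+1}-t_k}}\Big),\qquad Y_k'=1 .
\]
The levels $1\le\ell\le\ell_n:=\lfloor\log_2\log(1/\Delta)\rfloor$ are used only in Theorem \ref{th:log}, and they require slightly more.

\begin{ass}[Additional regularity]\label{A4}
We have $t_i=i\Delta$. On $[-1,2]$, the derivatives $b'$ and $\sigma''$ exist and are $\eta$-H\"older with constant $R'$, for some $\eta\in(0,1]$.
\end{ass}

At such a level, take $p=2(L+1)$ and $\chi(z)=\min(1,(2-|z|)_+)$. For $d\in\{\Delta,2\Delta\}$ set
\[
\chi_k(d)=\chi\Big(\frac{X_{\tau_k+(L+1)d}-X_{\tau_k}}{\Delta^{1/4}}\Big),\qquad
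\Phi_k(d)=\cos\Big(\sqrt{L/d}\,\big(X_{\tau_k+(L+1)d}-X_{\tau_k+Ld}\big)\Big),
\]
\[
Y_k=2\chi_k(\Delta)\Phi_k(\Delta)-\chi_k(2\Delta)\Phi_k(2\Delta),\qquad Y'_k=2\chi_k(\Delta)-\chi_k(2\Delta).
\]
The cutoff discards the large jumps, and the combination of two steps cancels the leading discretization error. The delay $Ld$ lets the Brownian motion average out the irregularities of $a$.

\begin{lemma}\label{l:bias}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, together with Assumption \ref{A4} if $\ell\ge1$. If $\ell=0$, read $\eta=1$. When $X_{\tau_k}=x\in A$,
\begin{align*}
\big|\E[Y_k-F(x)Y_k'\mid\F_{\tau_k}]\big|&\le C\Delta F(x)U_{\tau_k}+CL^C\Delta^{1+\eta/4}U_{\tau_k}^2,\\
\E\big[|Y_k'-1|\mid\F_{\tau_k}\big]&\le CL^C\Delta U_{\tau_k}.
\end{align*}
The constant in front of $\Delta F(x)U_{\tau_k}$ does not depend on $\eta$ or $R'$.
\end{lemma}

Thanks to the factor $F(x)$, the bias becomes $\Delta/L$ after taking logarithms. Let $\w q$ be the largest power of two such that every bin contains at least $\w q$ points $X_{\tau_k}$. Let $\bar Y_j$ and $\bar Y'_j$ be the averages of $Y_k$ and $Y_k'$ over the first $\w q$ indices $k$ with $X_{\tau_k}\in I_j$. Define
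\[
Z_\ell=\frac2L\sum_{j=1}^J\big(g(\bar Y_j')-g(\bar Y_j)\big)\one_{I_j},\qquad g(y)=\log\max\big(y,\tfrac12e^{-RL/2}\big).
\]
If a bin is empty, all the estimators of that level are set to zero.

\begin{ass}[Subspaces]\label{A5}
The spaces $\mathcal S_m\subset L^2(A)$, $m\in\mathcal M_n$, have finite dimensions $D_m\ge1$, and $\sum_me^{-D_m}\le R$.
\end{ass}

The estimator on $\mathcal S_m$ is the orthogonal projection $\Pi_mZ_\ell$.

\subsection{Adaptation procedure}

We set $\w v_\ell=\Pi_{\w m}Z_\ell$, where
\[
\w m\in\arg\min_m\big\{\|Z_\ell-\Pi_mZ_\ell\|^2+\pen(m)\big\},\qquad \pen(m)=3600\,e^{RL}\frac{D_m}{\w qJ}.
\]
The numerical constant has not been optimized. The benchmark is
\[
\mathcal O_n=\inf_{m\in\mathcal M_n}\Big\{\|v-\Pi_mv\|^2+\frac{D_m}n\Big\}.
\]

\begin{proposition}\label{p:level}
Under the hypotheses of Lemma \ref{l:bias} and Assumption \ref{A5}, there are a constant $C_0=C_0(M,R,\Gamma)$ and a random variable $\mathcal E_\ell\ge0$ such that
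\[
\|\w v_\ell-v\|\le C_02^{-\ell}\Delta+\mathcal E_\ell,\qquad \E\mathcal E_\ell^2\le e^{C2^\ell}\big(\mathcal O_n+\Delta^{2+\eta/2}\big).
\]
\end{proposition}

The case $\ell=0$ gives the first main result.

\begin{theorem}\label{th:oracle}
Under Assumptions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A5},
\[
\E\|\w v_0-\sigma^2\|^2\le C\inf_{m\in\mathcal M_n}\Big\{\inf_{t\in\mathcal S_m}\|t-\sigma^2\|^2+\frac{D_m}n\Big\}+C\Delta_n^2 .
\]
\end{theorem}

\begin{remark}\rm
Under the assumptions of \cite{ADGL}, the same bound holds for their empirical norm $\|\cdot\|_n$ once $\w v_0$ is clipped to $[0,R]$. Indeed, their Lemma 2.2 and the proof of their Proposition 3.4 give $\E\|t\|_n^2\le C\|t\|^2$ for fixed $t$, and $\|t\|_n^2\le C\|t\|^2$ for all $t$ in the largest model outside an event of probability $O(n^{-4})$. Apply these to $v-\Pi_mv$ and to $\w v_0-\Pi_mv$ respectively.
\end{remark}

The best level depends on the unknown $\mathcal O_n$. We therefore add up the successive corrections and cap the size of each. Write $[t]_r=t\min(1,r/\|t\|)$, fix a constant $\kappa\ge3C_0$, and put
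\[
\widetilde v=\w v_0+\sum_{\ell=1}^{\ell_n}\big[\w v_\ell-\w v_{\ell-1}\big]_{\kappa2^{-\ell}\Delta}.
\]

\begin{theorem}\label{th:log}
Under Assumptions \ref{A1}--\ref{A5}, with $C$ depending also on $\kappa$,
\[
\E\|\widetilde v-\sigma^2\|^2\le C\Big(\mathcal O_n+\frac{\Delta_n^2}{\log^2(e+\Delta_n^2/\mathcal O_n)}+\frac{\Delta_n^2}{\log^2(1/\Delta_n)}\Big).
\]
\end{theorem}

\section{Lower bounds and minimax rates}\label{sec:low}

From now on $t_i=i\Delta$ and $s>2$. Let $\Theta_s$ be the set of models that satisfy Assumptions \ref{A1} and \ref{A2}, with $|b''|\le\Gamma$ and with $\sigma^2$ of $s$-H\"older norm at most $R$ on $[-1,2]$. Let $\Theta_s^{\rm Lip}$ be the subset on which $|a'|\le R$. Set
\[
\mathcal R_n(\Theta)=\inf_{\w v}\sup_\Theta\E\|\w v-\sigma^2\|^2,\qquad \varepsilon_n=n^{-s/(2s+1)},\qquad \rho_n=\Delta_n/\varepsilon_n,
\]
where the infimum is over all estimators based on $X_{t_0},\dots,X_{t_n}$.

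\begin{theorem}\label{th:lower}
Suppose that Assumption \ref{A3} holds and that $R$ is larger than a constant depending on $s$ and $M$. Then
\[
\mathcal R_n(\Theta_s)\ge c\Big(\varepsilon_n^2+\frac{\Delta_n^2}{\log^2(e+\rho_n)}\Big),\qquad
\mathcal R_n(\Theta_s^{\rm Lip})\ge c\,\varepsilon_n^2(1+\rho_n)^{(s-2)/(3s)} .
\]
Both bounds remain true if one keeps only stationary models in which $(c_{ij})$ is invertible with positive entries and $a$ is smooth with bounded derivatives.
\end{theorem}

By the last sentence, the lower bounds are realized by models that each satisfy Assumptions 1--3 of \cite{ADGL}.

\paragraph{Rates of convergence.}
Let $\mathcal S_m$ be the space of polynomials of degree less than $m$, $m\ge1$. On $\Theta_s$, Jackson's theorem gives $\mathcal O_n\le C\varepsilon_n^2$, and Assumption \ref{A4} holds with $\eta=\min(1,s-2)$. If $\Delta\le n^{-\gamma}$, then $\log(1/\Delta)\ge c\gamma\log(e+\rho_n)$. The three theorems thus give the following.

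\begin{corollary}\label{cor}
Suppose that the hypotheses of Theorem \ref{th:lower} hold.
\begin{enumerate}
\item For $\Theta=\Theta_s$ and for $\Theta=\Theta_s^{\rm Lip}$, we have $\mathcal R_n(\Theta)=O(n^{-2s/(2s+1)})$ if and only if $\Delta_n=O(n^{-s/(2s+1)})$.
\item If $\Delta_n\le n^{-\gamma}$ for some $\gamma>0$, then
\[
\mathcal R_n(\Theta_s)\asymp n^{-2s/(2s+1)}+\frac{\Delta_n^2}{\log^2\big(e+\Delta_nn^{s/(2s+1)}\big)} .
\]
This order is attained by $\widetilde v$, which uses neither $s$ nor $\gamma$.
\end{enumerate}
\end{corollary}

With wavelet spaces, Theorem \ref{th:oracle} gives the risk $\varepsilon_n^2+\Delta_n^2$ on the Besov balls $B^s_{2,\infty}$ of \cite{ADGL} as well. Table \ref{tab} compares the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$\Delta_n=n^{-\gamma}$&Bound \eqref{eq:old}&Minimax risk on $\Theta_s$\\\hline
$0<\gamma<\frac s{2s+1}$&$\Delta_n^{4\beta-1}$&$(\Delta_n/\log n)^2$\\
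$\frac s{2s+1}\le\gamma\le\frac{2s}{2s+1}$&$\Delta_n^{4\beta-1}$&$n^{-2s/(2s+1)}$\\
$\frac{2s}{2s+1}<\gamma<1$&$\Delta_n^{4\beta-1}+(\log^2n/(n\Delta_n))^{2s}$&$n^{-2s/(2s+1)}$
\end{tabular}
\caption{Quadratic risks for the estimation of $\sigma^2$.}\label{tab}
\end{table}

\section{Discussion}\label{sec:disc}

The term $\Delta^{4\beta-1}$ in \eqref{eq:old} comes from the second moment of the truncated jumps. Only their conditional mean is a real obstacle. Jumps of size $\sqrt\Delta$ add a variance of order $\Delta$ per unit of time, and all but a logarithmic part of this error can be removed.

Some questions are not settled here. Theorem \ref{th:oracle} covers $s=2$, but our lower bounds require $s>2$. If $\Delta_n$ decreases more slowly than every power of $n$, the bounds on $\Theta_s$ differ by the factor $\log^2n/\log^2(1/\Delta_n)$. On $\Theta_s^{\rm Lip}$ we find the exact threshold, but not the exact rate beyond it. Our least favourable models have weak self-excitation, so a known and strong excitation might allow faster rates. Finally, we do not revisit the second problem of \cite{ADGL}, which concerns the jump coefficient.

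\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{p:level}}

Since $|Z_\ell|\le C$, the exceptional event of Lemma \ref{l:visits} contributes at most $C/n\le C\mathcal O_n$. Outside it, $\w q$ is a power of two in $[c\sqrt n/p,\sqrt n/p]$. There are boundedly many of these, so it is enough to work on $\{\w q=q\}$ for one such deterministic $q$.

\paragraph{Reduction to a regression.}
Let $e_{jk}=1$ if $X_{\tau_k}\in I_j$ and fewer than $q$ earlier blocks start in $I_j$, and $e_{jk}=0$ otherwise. This variable is $\F_{\tau_k}$-measurable, $\sum_ke_{jk}\le q$ and $\sum_je_{jk}\le1$. With $F_j=F(x_j)$, define on the whole probability space
\[
\beta_j=\frac1q\sum_ke_{jk}\E[Y_k-F_jY_k'\mid\F_{\tau_k}],\qquad \xi_j=\frac1q\sum_ke_{jk}(Y_k-F_jY_k')-\beta_j .
\]
Define $\beta_j'$ and $\xi_j'$ in the same way from $Y_k'-1$. On $\{\w q=q\}$ we have $\bar Y_j-F_j\bar Y_j'=\xi_j+\beta_j$ and $\bar Y_j'-1=\xi_j'+\beta_j'$.

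For $y_0\in[e^{-RL/2},1]$ and all $y$,
\[
|g(y)-\log y_0-(y-y_0)/y_0|\le Ce^{RL}(y-y_0)^2 .
\]
Using this at $y_0=F_j$ and at $y_0=1$, we get $Z_\ell=v+\Xi+r$ on $\{\w q=q\}$, where
\[
\Xi=-\sum_j\frac{2\xi_j}{LF_j}\one_{I_j},\qquad
|r|\le\frac CJ+\frac{2|\beta_j|}{LF_j}+Ce^{RL}\big(\xi_j^2+\xi_j'^2+\beta_j^2+\beta_j'^2\big)\quad\text{on }I_j .
\]

\paragraph{The remainder.}
Let $\langle U^i\rangle_j=q^{-1}\sum_ke_{jk}U^i_{\tau_k}$. On $I_j$ we have $|F-F_j|\le CL/J$ and $F\le CF_j$. Hence Lemma \ref{l:bias} gives, on $I_j$,
\begin{equation}\label{eq:r}
|r|\le\frac{C\Delta}L\langle U\rangle_j+e^{CL}\Big(\frac1J+\xi_j^2+\xi_j'^2+\Delta^{1+\eta/4}\langle U^4\rangle_j\Big).
\end{equation}
By Jensen's inequality, $J^{-1}\sum_j\langle U^i\rangle_j^2\le C(p/n)\sum_kU_{\tau_k}^{2i}$. By Lemma \ref{l:mom}, the $L^2(A)$ norm of the first term of \eqref{eq:r} is therefore at most $C\Delta/L$, plus a variable with second moment at most $C\Delta^2T^{-1/2}\le C(\Delta^3+1/n)$. Burkholder's inequality gives $\E[\xi_j^4+\xi_j'^4]\le C/q^2\le Cp^2/n$. Altogether,
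\begin{equation}\label{eq:r2}
\|r\|\le C\Delta/L+\mathcal E,\qquad \E\mathcal E^2\le e^{CL}\big(1/n+\Delta^{2+\eta/2}\big),
\end{equation}
and the first constant depends only on $M,R,\Gamma$.

\paragraph{The noise.}
For $t\in L^2(A)$, the scalar product $\langle\Xi,t\rangle$ is a martingale transform of variables with values in $[-5,5]$. The sum of the squares of its predictable weights is at most $4e^{RL}\|t\|^2/(qJ)$. Hoeffding's lemma gives
\[
\E e^{\langle\Xi,t\rangle}\le e^{\omega\|t\|^2/2},\qquad \omega=\frac{100e^{RL}}{qJ}\le\frac{e^{CL}}n .
\]
Let $S$ have dimension at most $D$. Take $t=G/\sqrt{2\omega}$, with $G$ an independent standard Gaussian vector of $S$, and integrate. This gives $\E\exp(\|\Pi_S\Xi\|^2/(4\omega))\le2^{D/2}$, whence $\E(\|\Pi_S\Xi\|^2-6\omega D)_+\le4\omega e^{-D}$. So, for fixed $m$,
\[
G_m=\sum_{m'}\big(\|\Pi_{\mathcal S_m+\mathcal S_{m'}}\Xi\|^2-6\omega(D_m+D_{m'})\big)_+\quad\text{satisfies}\quad \E G_m\le4R\omega .
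\]

\paragraph{The selection.}
Let $t=\w v_\ell-\Pi_mv$. The penalty equals $36\omega D_m$, so the definition of $\w m$ yields
\begin{align*}
\|t\|^2&\le2\langle Z_\ell-\Pi_mv,t\rangle+36\omega(D_m-D_{\w m})\\
&\le\tfrac12\|t\|^2+6\|v-\Pi_mv\|^2+6\|r\|^2+6\|\Pi_{\mathcal S_m+\mathcal S_{\w m}}\Xi\|^2+36\omega(D_m-D_{\w m}).
\end{align*}
Thus $\|t\|^2\le12(\|v-\Pi_mv\|^2+\|r\|^2+G_m+12\omega D_m)$. Choose $m$ to attain $\mathcal O_n$, take square roots and use \eqref{eq:r2}. \qed

\subsection{Proof of Theorem \ref{th:log}}

Since $\kappa\ge3C_0$, Proposition \ref{p:level} gives $(\|\w v_\ell-\w v_{\ell-1}\|-\kappa2^{-\ell}\Delta)_+\le\mathcal E_\ell+\mathcal E_{\ell-1}$. For every $k\le\ell_n$ it follows that
\[
\|\widetilde v-\w v_k\|\le2\sum_{\ell\le k}\mathcal E_\ell+\kappa2^{-k}\Delta .
\]
With $\mathcal O'=\mathcal O_n+\Delta^{2+\eta/2}$ and some $C_1\ge1$, we get
\[
\E\|\widetilde v-v\|^2\le C4^{-k}\Delta^2+e^{C_12^k}\mathcal O'.
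\]
Put $z=\Delta^2/\mathcal O'$. If $\log z\le2C_1$, the choice $k=0$ gives the bound $C\mathcal O'$. Otherwise choose $k$ with $2^k\le\log z/(2C_1)<2^{k+1}$. Then $k\le\ell_n$ because $z\le\Delta^{-1/2}$, and the bound is at most $C\Delta^2/\log^2z+\Delta^2z^{-1/2}$. In both cases the risk is at most $C(\mathcal O'+\Delta^2/\log^2(e+z))$. The theorem follows, since $2z\ge\min(\Delta^2/\mathcal O_n,\Delta^{-\eta/2})$. \qed

\subsection{Proof of Theorem \ref{th:lower}}

\subsubsection{Tools}

Until the last step we take $X_0=0$, $c_{ij}=0$, $\alpha=1$ and $\lambda_0^{(i)}=\zeta_i=1/M$. The jump times then form a Poisson process of rate one. The coefficients $b$ and $\sigma$ will be smooth, with $1\le v\le2$. For the moment we allow a jump from $z$ to be random, with law $Q_z$. The first lemma justifies this.

\begin{lemma}\label{l:derand}
Let $Q_z$ be supported in $[-1,1]$ and weakly continuous in $z$. For fixed $n$, the law of the sample is a limit in total variation of laws of models \eqref{eq:model} with the same $b$ and $\sigma$, in which $|a|\le1$ and $a$ is smooth with bounded derivatives. If $Q_z$ is the point mass at a $4$-Lipschitz function of $z$, we may also require $|a'|\le4$.
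\end{lemma}

Write $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. The next two lemmas treat constant coefficients and the cost of freezing $\sigma$.

\begin{lemma}\label{l:const}
Let $\mu\in\{0,1\}$ and $K\ge2$. Let $\nu_0,\nu_1$ be probabilities on $[-r\sqrt\Delta,r\sqrt\Delta]$ whose moments of order $k$ agree for $3\le k\le K$, with $\delta=\int z^2d(\nu_0-\nu_1)\in[0,1]$. For $\theta\in[0,1]$ put $\nu_\theta=(1-\theta)\nu_0+\theta\nu_1$. Let $G_\theta$ be the law of $X_\Delta-e^{-\mu\Delta}X_0$ when $v=1+\theta\delta$, $Q_z=\nu_\theta$ and $b(x)=-\mu x-\int z\,d\nu_\theta$. Then
\[
H^2(G_\theta,G_0)\le\Delta^2\sum_{k>K}(2r^2)^k/k!\,.
\]
\end{lemma}

\begin{lemma}\label{l:freeze}
Let $b=0$ and let the jumps be bounded by one. If $X$ starts at $x$, replacing $\sigma$ by the constant $\sigma(x)$ changes the law of $X_\Delta$ by at most $C\Delta\|\sigma'\|_\infty^2$ in $H^2$.
\end{lemma}

Let $B$ be a standard Brownian motion, $\phi$ the density of $B_1$, and $\|f\|_*^2=\int f^2/\phi$. When $b=0$ and $\sigma$ is frozen, $(X_\Delta-x)/\sqrt{v(x)\Delta}$ has density $f=\sum_ke^{-\Delta}\Delta^kf_k/k!$, where $f_k$ is its density given $k$ jumps and $f_0=\phi$. Let $f^\circ$ be the sum over $k\le4$. Since $f^\circ\ge\phi/e$ and $H^2$ is subadditive, every density $g$ and every $0\le g^\circ\le g$ satisfy
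\begin{equation}\label{eq:star}
H^2(f,g)\le e\|f^\circ-g^\circ\|_*^2+\Delta^5+\textstyle\int(g-g^\circ).
\end{equation}

\begin{lemma}\label{l:few}
Let $0<t<1$, and let $S,\bar S$ be bounded by $4r$, with $(S,\bar S,B_t)$ independent of $B_1-B_t$. The densities $f$ and $\bar f$ of $B_1+S$ and $B_1+\bar S$ satisfy
\[
\|f-\bar f\|_*\le Ce^{84r^2}(1-t)^{-3/4}\,\E\big[|S-\bar S|e^{7B_t^2/(16t)}\big].
\]
\end{lemma}

Given a locally finite partition of $\R$ into bounded intervals $I$, its \emph{zigzag} $\mathcal T$ is the continuous map that fixes their endpoints and has slopes $3,-3,3$ on the three thirds of each $I$. It preserves Lebesgue measure on each $I$. The function $\mathcal Tz-z$ is $4$-Lipschitz, with mean square $\frac4{27}|I|^2$ on $I$.

\begin{lemma}\label{l:zigzag}
Let $0<u\le1/2$ and $V\in\R$. Suppose that $|I|\le Cu$ and $|\frac4{27}|I|^2-V|\le Cu^3(1+|z|)$ for all $I$ and all $z\in I$. Let $f_1$ be the density of $B_1+\mathcal T(B_\vartheta)-B_\vartheta$, with $\vartheta$ uniform on $[0,1]$ and independent of $B$. Then
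\[
\|f_1-\phi-\tfrac12V\phi''\|_*\le Cu^3\log(1/u).
\]
\end{lemma}

Fix a smooth drift $b_0$ that vanishes on $[-2,3]$ and equals $-x$ for large $|x|$. Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$. For $h\le1$ and $\delta\le h^s$, consider the family
\begin{equation}\label{eq:cube}
v=1+\delta\theta,\qquad \theta(x)=\sum_{0\le i<\lfloor1/h\rfloor}\iota_i\,\psi(x/h-i),\qquad \iota_i\in\{0,1\}.
\end{equation}
These coefficients meet the conditions of $\Theta_s$ for $R$ large. We call $[ih,(i+1)h]$, $i\in\mathbb Z$, the $i$-th cell.

\begin{lemma}\label{l:assouad}
Give each member of \eqref{eq:cube} the drift $b_0$ and a kernel $Q_z$, with jumps bounded by $C\sqrt{\Delta\log n}$, such that $\iota_i$ affects $Q_z$ only for $z$ in the $i$-th cell. Assume $h\ge n^c\sqrt\Delta$. Suppose that, when $b_0$ is replaced by $0$ and $X_0=x$, the law of $X_\Delta-x$ is within $\mathsf H$, in $H^2$, of a law that depends on neither $x$ nor $\iota$. If $nh\mathsf H$ is smaller than a suitable constant, the minimax risk over the family is at least $c\delta^2$.
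\end{lemma}

Below we write $\varepsilon=\varepsilon_n$ and $\rho=\rho_n$, and we use $n\varepsilon^{2+1/s}=1$.

\subsubsection{The case $\rho\le1$}

Take $a=0$, $h=\varepsilon^{1/s}$ and $\delta=c_1\varepsilon$ with $c_1$ small. Then $h/\sqrt\Delta\ge\varepsilon^{1/s-1/2}$, which is a positive power of $n$. Lemma \ref{l:freeze} and the comparison of two Gaussian laws give $\mathsf H=C\delta^2$. Lemma \ref{l:assouad} yields the lower bound $c\varepsilon^2$ on both classes, as required when $\rho\le1$.

\subsubsection{The class $\Theta_s$ when $\rho>1$}

For a large constant integer $K_0$, put
\[
K=K_0+\lceil3\log\rho\rceil,\qquad r^2=K/200,\qquad h=\Delta^{1/s}e^{2K}.
\]
Then
\begin{equation}\label{eq:small1}
nh\Delta^2e^{-3K}=\rho^{2+1/s}e^{-K}\le e^{-K_0}.
\end{equation}

Let $P$ be a polynomial of degree at most $K$. Bernstein's inequality, applied to $P(\sin t)$, gives $|P''(0)|\le K^2\sup_{[-1,1]}|P|$. By the Hahn--Banach theorem, $P\mapsto P''(0)/K^2$ is represented by a signed measure on $[-1,1]$ of total variation at most one. This measure has mass zero, and we may take it symmetric. Complete its positive and negative parts to probabilities by an atom at $0$, and dilate them by $r\sqrt\Delta$. We obtain centred laws $\nu_0,\nu_1$ as in Lemma \ref{l:const}, with
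\[
\delta=\frac{2r^2\Delta}{K^2}=\frac\Delta{100K},\qquad H^2(G_\theta,G_0)\le\Delta^2\sum_{k>K}(e/100)^k\le\Delta^2e^{-3K}.
\]
Since $\delta\asymp\Delta/\log(e+\rho)\ge c\varepsilon$, it is enough to prove the lower bound $c\delta^2$.

If $h>1$, take the two models of Lemma \ref{l:const} with $\mu=1$ and $\theta\in\{0,1\}$. The sample is equivalent to $n$ independent variables of law $G_\theta$. By \eqref{eq:small1} the two laws of the sample are close in total variation, and the two-point bound gives the risk $c\delta^2$.

If $h\le1$, use \eqref{eq:cube} with $Q_z=\nu_{\theta(z)}$. Here $\delta\le h^s$, $h/\sqrt\Delta\ge\varepsilon^{1/s-1/2}$ and $\Delta\le\Delta/h^2\le e^{-4K}$. Start at $x$ with zero drift. Freezing $\sigma$ costs at most $C\Delta^3/h^2$.

Next replace $Q_z$ by $\nu_{\theta(x)}$, which turns $f_k$ into a density $\bar f_k$. Couple the two processes by using the same Brownian motion, the same jump times, the same draws from $\nu_0$ and $\nu_1$, and the same uniform variables to choose between these draws. Given $B$ and $k\le4$ jump times, the two processes differ with probability at most $C(\sqrt\Delta/h)(\sup_{[0,1]}|B|+r)$. Apply Lemma \ref{l:few} at the last jump time, use H\"older's inequality, and integrate over that time, whose density is bounded. We get
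\[
\|f_k-\bar f_k\|_*\le Ce^{84r^2}r(1+r)\sqrt\Delta/h\le Ce^{K/2}\sqrt\Delta/h .
\]
The frozen increment has law $G_{\theta(x)}$, with $\mu=0$. By \eqref{eq:star}, the hypothesis of Lemma \ref{l:assouad} holds for the reference law $G_0$ with
\[
\mathsf H=C\big(e^K\Delta^3/h^2+\Delta^5+\Delta^2e^{-3K}\big)\le C\Delta^2e^{-3K}.
\]
By \eqref{eq:small1} the risk is at least $c\delta^2$. In both cases, Lemma \ref{l:derand} transfers the bounds in total variation, and hence the lower bound, to models of $\Theta_s$.

\subsubsection{The class $\Theta_s^{\rm Lip}$ when $\rho>1$}

For a small constant $c_1$, put
\[
\varkappa=\frac{s-2}{6s},\qquad \delta=c_1\varepsilon\rho^\varkappa,\qquad u=\sqrt{\delta/\Delta},\qquad h=\max\big(\delta^{1/s},\sqrt\Delta/u\big).
\]
Again we must prove the lower bound $c\delta^2$. Since $n\varepsilon^{5/2}=\varepsilon^{3\varkappa}\le\rho^{-3\varkappa}$, we have
\[
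nh\delta^2u^2\le n\delta^{2+1/s}u^2+n\delta^{5/2}\le2c_1^2\rho^{-\varkappa/2}.
\]
Moreover $\log(1/u)\le\log(\rho/c_1)$. Therefore
\begin{equation}\label{eq:small2}
nh\delta^2u^2\log^2(1/u)\ \text{is as small as we wish if $c_1$ is small.}
\end{equation}

If $h>1$, apply Lemma \ref{l:const} with $\mu=1$, $K=2$, $r=u$, and the point masses at $\sqrt\delta$ and at $0$. The models $\theta=0,1$ have constant jump functions, and $nH^2(G_1,G_0)\le Cn\Delta^2u^6=Cn\delta^2u^2$. The two-point bound applies by \eqref{eq:small2}.

Let $h\le1$, so that $\Delta\le u^2$ and $\Delta^2\le\delta$. A maximum is at least the geometric mean, so $h/\sqrt\Delta\ge\delta^{(1/s-1/2)/2}\ge n^c$. Use \eqref{eq:cube}, and define $l(z)>0$ by $\frac4{27}l(z)^2=\delta(2-\theta(z))$. Cut each cell into $\lceil\int_{\rm cell}dz/l\rceil$ intervals $I$ with equal values of $\int_Idz/l$. Then $|I|=l(z)(1+O(\sqrt\delta/h))$ for $z\in I$. Take $a(z)=\mathcal Tz-z$, where $\mathcal T$ is the zigzag of this partition.

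Start at $x$ with zero drift. Freezing $\sigma$ costs $C\Delta\delta^2/h^2\le C\delta^2u^2$. Centre at $x$ and divide by $\sqrt{v(x)\Delta}$. Since $\sqrt\Delta/h\le u$, the rescaled partition satisfies the hypotheses of Lemma \ref{l:zigzag} with
\[
V=\frac{\delta(2-\theta(x))}{v(x)\Delta}.
\]
Lemma \ref{l:few}, with $\bar S=0$, gives $\|f_k-\phi\|_*\le Cu$ for $k\le4$. Hence
\[
\|f^\circ-\phi-\tfrac12\Delta V\phi''\|_*\le C\big(\Delta u^3\log(1/u)+\Delta^2u+\Delta^5\big)\le C\delta u\log(1/u).
\]
The density $g$ of $\mathcal N(0,1+\Delta V)$ satisfies $\|g-\phi-\frac12\Delta V\phi''\|_*\le C\delta^2$. In the original units this law is $\mathcal N(0,(1+2\delta)\Delta)$, which depends on neither $x$ nor $\iota$. As $\delta^4+\Delta^5\le2\delta^2u^2$, inequality \eqref{eq:star} gives $\mathsf H=C\delta^2u^2\log^2(1/u)$. We conclude by \eqref{eq:small2} and Lemmas \ref{l:assouad} and \ref{l:derand}.

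\subsubsection{Stationary models with positive excitation}

All the bounds above rest on pairs of laws at distance at most $1/2$ in total variation. By adjusting $c_1$ and $K_0$, we can make these distances at most $1/4$ for samples of length $2n$.

Consider one of the smooth models obtained. At integer times it satisfies the drift condition and the minorization shown in the proof of Lemma \ref{l:visits}, with uniform constants. By Harris' theorem \cite{HM}, two initial laws with bounded first moment give laws of $X_T$ within $Ce^{-cT}$ in total variation.

Now set $c_{ij}=\epsilon(1+\one_{i=j})$ and start from the stationary law \cite{DLL}. Assumption \ref{A1} still holds, by the Lyapunov inequalities of the Appendix. The total intensity is at least one, with mean $1+O(\epsilon)$. So, with probability $1-O(\epsilon T)$, the jump times in $[0,2T]$ are those of a unit Poisson process independent of $(X_0,W)$. By stationarity, the law of the new sample is within $C(\epsilon T+e^{-cT})$ of the law of $(X_{t_n},\dots,X_{t_{2n}})$ in the old model. With $\epsilon=T^{-2}$, all the relevant distances stay below $1/2$. \qed

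\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:mom}}

Let $\mathcal A$ be the generator of $(X,\lambda)$. Assumption \ref{A1} gives $\mathcal AU\le C-U/R$. The jumps of $U$ are bounded and occur at rate at most $U$. Hence, for $i\le8$,
\[
\mathcal AU^i\le iU^{i-1}\mathcal AU+CU^{i-1}\le C-cU^i ,
\]
which bounds the moments. For $i=2$ it also gives $c\int_0^TU_t^2dt\le U_0^2+CT+\mathcal N_T$, where $\mathcal N$ is a martingale with $\E\mathcal N_T^2\le C\int_0^T\E U_t^3dt\le CT$. Since $U_t\ge e^{-R}U_{\tau_k}$ on the $k$-th block, we have $(p/n)\sum_kU_{\tau_k}^2\le CT^{-1}\int_0^TU_t^2dt$. The second bound follows. The last claim holds because the total intensity is at most $CU_t$ until the second jump after $t$. \qed

\subsection{Proof of Lemma \ref{l:visits}}

The function $V=\sqrt{1+x^2}+2R^2w\cdot\lambda$ satisfies $\mathcal AV\le C-V/(2R)$. Write $V_i=V(X_i,\lambda_i)$ at integer times, so that $\E[V_{i+1}\mid\F_i]\le e^{-1/(2R)}V_i+C$. Call $i$ good if $V_i\le C_1$. For $C_1$ large,
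\[
\E[V_{i+1}\mid\F_i]\le V_i\exp(-c+C\one_{i\text{ good}}).
\]
Let $G$ be the number of good times $0\le i<\lfloor T\rfloor-1$. As $V\ge1$, we get $\E e^{cT-CG}\le C$. So $G\ge cT$ outside an event of probability $Ce^{-cT}$.

Fix a bin $I$, and let $\mathcal K=[-C_1-2,C_1+2]$. For good $i$, let $E_i$ be the event that there is no jump in $(i,i+1]$ and that $X$ stays in $\mathcal K$ during that time. Let $S_i$ be $\one_{E_i}$ times the number of $\tau_k\in[i+\frac12,i+1)$ with $X_{\tau_k}\in I$.

Given $\F_i$, the absence of jumps has probability at least $c$ and is independent of $W$. On that event, if $\Psi'=1/\sigma$, the process $\Psi(X)$ is a Brownian motion with drift $(b/\sigma-\sigma'/2)(X)$. This drift is Lipschitz on $\mathcal K$. Removing the stochastic integral by It\^o's formula, we see that the Girsanov density lies between two positive constants on the paths that stay in $\mathcal K$. Comparison with Brownian motion, killed at the boundary for the lower bound, gives for $\frac12\le t\le1$ and $t<t'\le1$
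\[
\P(E_i,\,X_{i+t}\in I\mid\F_i)\asymp|I|,\qquad \P(E_i,\,X_{i+t}\in I,\,X_{i+t'}\in I\mid\F_i)\le\frac{C|I|^2}{\sqrt{t'-t}} .
\]
These bounds hold for every interval $I\subset A$, so the first is also a minorization condition.

With $\mu=1/(Jp\Delta)$, summation gives $\E[S_i\mid\F_i]\ge c\mu$ and $\E[S_i^2\mid\F_i]\le C(\mu+\mu^2)$. For $z=c'/(1+\mu)$ with $c'$ small, it follows that $\E[e^{-zS_i}\mid\F_i]\le e^{-cz\mu}$. The corresponding exponential supermartingale gives, for $c''$ small,
\[
\P\Big(G\ge cT,\ \sum_{i\text{ good}}S_i\le c''\mu T\Big)\le\exp\big(-c\min(T,\mu T)\big).
\]
Here $\mu T\asymp\sqrt n/p$, and $\min(T,\mu T)/\log n\to\infty$. A union bound over the bins ends the proof. \qed

\subsection{Proof of Lemma \ref{l:bias}}

Condition on $\F_{\tau_k}$ and on $N$. This does not change the law of the future increments of $W$. Let $\epsilon=\sqrt d$, where $d$ is the current step if $\ell=0$. Between jumps, $\bar X_t=(X_{\tau_k+\epsilon^2t}-x)/\epsilon$ solves
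\[
d\bar X_t=\epsilon\,b(x+\epsilon\bar X_t)\,dt+\sigma(x+\epsilon\bar X_t)\,dB_t
\]
for a Brownian motion $B$. We write $O_L(z)$ for a quantity whose norm in every $L^r$ is at most $C_rL^Cz$, uniformly in $t\le L+1$. Note that $\epsilon^2(L+1)\le1$.

\paragraph{No jump.}
The Burkholder and Gronwall inequalities give $\bar X=O_L(1)$. With all coefficients evaluated at $x$, put
\[
\bar X^{(0)}_t=\sigma B_t,\qquad \bar X^{(1)}_t=bt+\sigma'\int_0^t\bar X^{(0)}dB,
\]
\[
\bar X^{(2)}_t=b'\int_0^t\bar X^{(0)}_u\,du+\int_0^t\Big(\sigma'\bar X^{(1)}+\tfrac12\sigma''(\bar X^{(0)})^2\Big)dB .
\]
Insert the Taylor expansions of $b$ and $\sigma$ into the equation. The bounds on their remainders are global, because $b$ and $\sigma$ are Lipschitz. We obtain in turn $\bar X=\bar X^{(0)}+O_L(\epsilon)$, then $\bar X=\bar X^{(0)}+\epsilon\bar X^{(1)}+O_L(\epsilon^2)$, and then, under Assumption \ref{A4},
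\[
\bar X=\bar X^{(0)}+\epsilon\bar X^{(1)}+\epsilon^2\bar X^{(2)}+O_L(\epsilon^{2+\eta}).
\]
Now expand the cosine. The term of order $\epsilon$ has mean zero, since $\bar X^{(0)}$ is odd and $\bar X^{(1)}$ is even under $B\mapsto-B$.

For $\ell=0$ we get $\E\cos\bar X_1=F(x)+O(\Delta)$. A jump has probability at most $C\Delta U_{\tau_k}$, so the lemma holds in this case.

For $\ell\ge1$, Markov's inequality shows that $\chi_k(d)=1$ except with probability $O_L(\Delta^2)$. With Lemma \ref{l:mom}, this proves the bound on $Y_k'-1$. It also gives
\begin{equation}\label{eq:nojump}
\E[\chi_k(d)(\Phi_k(d)-F(x))]=d\,\kappa_L(x)+O_L(\Delta^{1+\eta/2}),
\end{equation}
where $\kappa_L(x)=O_L(1)$ does not depend on $d$.

\paragraph{One jump.}
Let it occur at the rescaled time $\vartheta\le L+1$. Let $y$ be the position just after it, and $\chi_y=\chi((y-x)/\Delta^{1/4})$. Since $\chi$ is Lipschitz, $\chi_k(d)=\chi_y+O_L(\Delta^{1/4})$. If $\chi_y\ne0$, then $|y-x|\le2\Delta^{1/4}$, so the increments of $\bar X$ after $\vartheta$ equal those of $\sigma(x)B$ up to $O_L(\Delta^{1/4})$. The latter are independent of $\chi_y$. If $\vartheta\le L$, the left side of \eqref{eq:nojump} is therefore $O_L(\Delta^{1/4})$.

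If $\vartheta=L+u$ with $0<u\le1$, the same argument gives
\[
\E\big[\chi_k(d)e^{i\sqrt L(\bar X_{L+1}-\bar X_L)}\big]=F(x)^{1-u}\,\E\big[\varphi(\bar X_{\vartheta^-})e^{-i\sqrt L\bar X_L}\big]+O_L(\Delta^{1/4}).
\]
Here $\varphi$ is a Borel function with $|\varphi|\le1$, which contains all the dependence on $a$.

Let $\Psi(z)=\int_0^zdz'/\sigma(x+\epsilon z')$. Except with probability $O_L(\epsilon)$, we have $|\epsilon\bar X|\le1$ before the jump. As long as this holds, $\Psi(\bar X)$ is a Brownian motion with drift $O(\epsilon)$, and $\bar X=\sigma(x)\Psi(\bar X)+O(\epsilon\bar X^2)$. By Girsanov's theorem and Pinsker's inequality, the law of $\Psi(\bar X)$ on $[0,\vartheta)$ is within $O_L(\epsilon)$ of Wiener measure in total variation. Up to $O_L(\epsilon)$, the last expectation is thus
\[
\E\big[\varphi(\Psi^{-1}(B_\vartheta))\,e^{-i\sqrt L\sigma(x)B_L}\big].
\]
Given $B_\vartheta$, the variable $B_L$ is Gaussian with variance $Lu/(L+u)\ge u-1/L$. So this expectation has modulus at most $e^{R/2}F(x)^u$. The left side of \eqref{eq:nojump} is then at most $(e^{R/2}+1)F(x)+O_L(\Delta^{1/4})$ in absolute value.

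\paragraph{Conclusion.}
By Lemma \ref{l:mom}, a single jump with $\vartheta\le L$, a single jump with $\vartheta>L$, and several jumps have probabilities at most $CL\Delta U_{\tau_k}$, $C\Delta U_{\tau_k}$ and $CL^2\Delta^2U_{\tau_k}^2$. Integrating over $N$, we get
\[
\big|\E[\chi_k(d)(\Phi_k(d)-F(x))\mid\F_{\tau_k}]-d\,\kappa_L(x)\big|\le C\Delta F(x)U_{\tau_k}+CL^C\Delta^{1+\eta/4}U_{\tau_k}^2 .
\]
The terms $d\,\kappa_L(x)$ cancel in $Y_k-F(x)Y_k'$. \qed

\subsection{Proof of Lemma \ref{l:derand}}

On $[i/k,(i+1)/k)$, let $a_k(z)$ be the quantile of order $kz-i$ of $Q_{i/k}$. If $Z$ has a density, the law of $Z+a_k(Z)$ converges weakly to the law of $Z$ plus a jump drawn from $Q_Z$. This follows from Riemann sums when the density is continuous with compact support, and by approximation in $L^1$ in general.

For $t>0$, the transition law of the uniformly elliptic diffusion without jumps is continuous in total variation with respect to its starting point. Running this diffusion for a positive time thus turns weak convergence into convergence in total variation, and produces a density. Induction over the jumps, and integration over their times, show that the one-step transition laws converge in total variation from every starting point. Hence so do the laws of the sample.

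The same argument applies to the mollifications of a fixed bounded $a$, which converge almost everywhere. Mollifying increases neither the supremum nor the Lipschitz constant. \qed

\subsection{Proof of Lemma \ref{l:const}}

Let $\varsigma=\int_0^\Delta e^{-2\mu t}dt\ge\Delta/2$ and $V=(1+\theta\delta)\varsigma$. Let $\phi_V$ be the density of $\mathcal N(0,V)$. Then $G_\theta$ has density $g_\theta=\phi_V*P_\theta$, where $P_\theta$ is a centred compound Poisson law. For $k\ge2$, the $k$-th cumulant of $P_\theta$ is affine in $\theta$, with slope
\[
m_k=\int_0^\Delta e^{-k\mu t}dt\int z^kd(\nu_1-\nu_0),\qquad |m_k|\le2\Delta(r\sqrt\Delta)^k .
\]
The slope $m_2=-\delta\varsigma$ cancels that of $V$, and $m_3=\dots=m_K=0$. Differentiating the characteristic function gives
\[
\partial_\theta g_\theta=f*P_\theta,\qquad f=\sum_{k>K}(-1)^km_k\phi_V^{(k)}/k!\,.
\]
By the Cauchy--Schwarz inequality and the orthogonality of Hermite polynomials,
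\[
\int\frac{(\partial_\theta g_\theta)^2}{g_\theta}\le\int\frac{f^2}{\phi_V}=\sum_{k>K}\frac{m_k^2}{k!\,V^k}\le4\Delta^2\sum_{k>K}\frac{(2r^2)^k}{k!}.
\]
Finally, $H^2(G_\theta,G_0)$ is at most a quarter of the supremum of this Fisher information. \qed

\subsection{Proof of Lemma \ref{l:freeze}}

Let $\varpi=\|\sigma'\|_\infty$. Consider first a stretch of length $t$ without jumps, started at $y$. With $\Psi_1(z)=\int_y^zdz'/\sigma(z')$, the process $\Psi_1(X)$ is a Brownian motion with drift at most $\varpi/2$. By Girsanov's theorem, the law of $X_t$ is within $C\varpi^2t$, in $H^2$, of that of $\Psi_1^{-1}(B_t)$. The frozen law is that of $\Psi_0^{-1}(B_t)$, where $\Psi_0(z)=(z-y)/\sigma(x)$.

Let $\Psi_u=(1-u)\Psi_0+u\Psi_1$. The score in $u$ of the density $\phi_t(\Psi_u)\Psi_u'$ is bounded by
\[
C\varpi\,(|z-y|+|y-x|)\,\big(1+(z-y)^2/t\big).
\]
Its Fisher information is thus at most $C\varpi^2(t+|y-x|^2)$. The same bound follows for $H^2$ between the two transition laws.

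Given $k$ jump times, freeze the $k+1$ stretches one after another. Each starting point satisfies $\E|y-x|^2\le C(\Delta+k^2)$. Convexity and the triangle inequality give $H^2\le C\varpi^2(k+1)^2(\Delta+k^2)$. It remains to average over $k$, which is Poisson with mean $\Delta$. \qed

\subsection{Proof of Lemma \ref{l:few}}

Use $(y+z)^2/2\le\frac34y^2+\frac32z^2$ if $t\le\frac12$, and $(y+z)^2/2\le\frac32y^2+\frac34z^2$ otherwise. A Gaussian integral then gives
\[
\|\phi_{1-t}'(\cdot-z)\|_*\le C(1-t)^{-3/4}\exp\Big(\frac{3z^2}{8\max(t,1/2)}\Big).
\]
We have $f-\bar f=\E[\phi_{1-t}(\cdot-B_t-S)-\phi_{1-t}(\cdot-B_t-\bar S)]$. Every $z$ between $B_t+S$ and $B_t+\bar S$ satisfies $z^2\le\frac76B_t^2+112r^2$. Minkowski's inequality ends the proof. \qed

\subsection{Proof of Lemma \ref{l:zigzag}}

We argue by duality. Let $G$ be bounded with $\int G^2\phi=1$, and put $G_t(z)=\E G(z+B_{1-t})$. Then
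\[
\int G(f_1-\phi)=\int_0^1\mathcal B_t\,dt,\qquad \mathcal B_t=\int\phi_t\,(G_t\circ\mathcal T-G_t).
\]
For $t\le u^2$, Lemma \ref{l:few} gives $|\mathcal B_t|\le Cu$.

Let $t\ge u^2$, and let $m_k(z)$ be the supremum of $|\phi_t^{(k)}|$ on the interval $I$ that contains $z$. Since $|I|\le C\sqrt t$, we have $m_k(z)\le Ct^{-k/2}e^{C|z|/\sqrt t}\phi_t(z)$. Differentiating the Gaussian kernel gives $\int|G_t^{(l)}|^2\phi_t\le C(1-t)^{-l}$. By the Cauchy--Schwarz inequality, for $k,l\le2$,
\begin{equation}\label{eq:kl}
\int(1+|z|)\,m_k\,|G_t^{(l)}|\le Ct^{-k/2}(1-t)^{-l/2}.
\end{equation}
Let $z_I$ be the centre of $I$. As $\mathcal T$ preserves Lebesgue measure on $I$, the contribution of $I$ to $\mathcal B_t$ is
\[
\int_I\big(\phi_t-\phi_t(z_I)\big)(G_t\circ\mathcal T-G_t).
\]
It is at most $2|I|\int_Im_1|G_t|$. So $|\mathcal B_t|\le Cu$ for $t\ge1-u^2$ as well.

For the other values of $t$, replace the first factor by $\phi_t'(z_I)(z-z_I)$, with error at most $|I|^2m_2$. The second factor is bounded by $\int_I|G_t'|$. Replace it by $(\mathcal Tz-z)|I|^{-1}\int_IG_t'$, with error at most $|I|\int_I|G_t''|$. Since $\int_I(z-z_I)(\mathcal Tz-z)\,dz=-\frac2{27}|I|^3$, the contribution of $I$ is
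\[
-\frac2{27}|I|^2\int_I\phi_t'G_t'+O\Big(u^3\int_I\big(m_2|G_t'|+m_1|G_t''|\big)\Big).
\]
Moreover $-\int\phi_t'G_t'=\int\phi_t''G_t=\int G\phi''$. Summing over $I$ and using \eqref{eq:kl}, we get
\[
\Big|\mathcal B_t-\frac V2\int G\phi''\Big|\le\frac{Cu^3}{t(1-t)},\qquad u^2\le t\le1-u^2 .
\]
Integrate in $t$, noting that $|V|\le Cu^2$, and take the supremum over $G$. \qed

\subsection{Proof of Lemma \ref{l:assouad}}

From any point of $[-1,2]$, the process moves by more than $h/2$ within a time $\Delta$ with probability at most $n^{-2}$. Indeed, the drift vanishes on $[-2,3]$, the Brownian part has Gaussian tails, and the number of jumps needed is a positive power of $n$.

Take two models that differ on a single cell $\mathcal C$. Let $2\mathsf h(x)$ be $H^2$ between their transition laws from $x$. If $x$ is within $h$ of $\mathcal C$, the above bound lets us remove the drift, so $\mathsf h(x)\le C(\mathsf H+n^{-2})$. Otherwise $\mathsf h(x)\le Cn^{-2}$. To see this, note that the two processes coincide until they enter $\mathcal C$, and apply the above bound at the first time they come within $h$ of $\mathcal C$.

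Let $\mathcal C'$ be the $2h$-neighbourhood of $\mathcal C$. Apply the It\^o--Tanaka formula to a function with second derivative $\one_{\mathcal C'}$ and slope at most $5h$. Since $\sup_t\E|X_t|\le C$, we get $\E\int_0^T\one_{\mathcal C'}(X_t)\,dt\le ChT$. A step that starts within $h$ of $\mathcal C$ stays in $\mathcal C'$ with probability at least $1/2$. The expected number of such steps is therefore at most $Cnh$, and
\[
\E\sum_{i<n}\mathsf h(X_{t_i})\le C(nh\mathsf H+1/n).
\]

We finish with the usual Hellinger process argument \cite[Chapter V]{JS}. The transition densities are positive. Let $\mathcal L_k$ be the likelihood ratio after $k$ steps. Then $\sqrt{\mathcal L_k}/\prod_{i<k}(1-\mathsf h(X_{t_i}))$ is a martingale with mean one. Let $\tau$ be the first $k<n$ with $\sum_{i\le k}\mathsf h(X_{t_i})>z$, and $\tau=n$ if there is none. Then $\E\sqrt{\mathcal L_\tau}\ge1-z$. The distance in total variation between the two samples is thus at most
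\[
1-\E\min(1,\mathcal L_\tau)+\P(\tau<n)\le\sqrt{2z}+C(nh\mathsf H+1/n)/z .
\]
This is as small as we wish when $nh\mathsf H$ is small. Assouad's lemma \cite{Tsy} gives a risk of at least $c\lfloor1/h\rfloor h\delta^2\ge c\delta^2/2$. \qed

\end{document}
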